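\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\def\div{{\rm div}\,}
\def\Re{{\rm Re}\,}
\def\Im{{\rm Im}\,}
\def\a{\alpha}
\def\p{\partial}
\def\T{\mathbb{T}}
\def\R{\mathbb{R}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cF{\mathcal{F}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cN{\mathcal{N}}
\def\cO{\mathcal{O}}
\def\fa{\mathfrak{a}}
\def\fd{\mathfrak{d}}
\def\fm{\mathfrak{m}}
\def\fn{\mathfrak{n}}
\newcommand{\jet}[1]{[\![#1]\!]}
\newenvironment{proof}[1][Proof]{\par\noindent{\it #1.}\ }{\hfill$\Box$\par\medskip}

\begin{document}

\title{\bf Stability and homogenization of stacks\\ of relativistic current-vortex sheets}
\author{Claude}
\date{Autonomous unpublished manuscript}
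\maketitle

\begin{abstract}
We consider flows of ideal relativistic magnetohydrodynamics (RMHD) in which several plasmas are stacked along magnetic surfaces in an arbitrary measurable order. Adjacent layers meet at current-vortex sheets, and there may be infinitely many of them. Suppose that any two of the plasmas satisfy the condition that Freist\"uhler and Trakhinin found to be sufficient for the stability of one planar sheet. We prove that the nonlinear flow then exists, and is stable, on a time interval that does not depend on the number, thickness or order of the layers. We also derive a well-posed homogenized system and approximate its solutions, with error $O(1/n)$, by exact RMHD flows with $O(n)$ sheets. Up to a borderline case the condition is necessary: beyond it the homogenized system is not hyperbolic, and periodic stacks have growth rates proportional to the number of sheets. All results also hold in classical MHD.
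\end{abstract}

\section{Introduction}
\label{sec:1}

Astrophysical plasmas often come in thin layers. The sectored solar wind, filamentary structures in the solar atmosphere and the striped winds of pulsars \cite{Cor} are examples. In ideal magnetohydrodynamics, adjacent layers are separated by current-vortex sheets. The mathematical theory of these discontinuities \cite{T05,CW,T09,FT,Zh} treats one sheet at a time. Applied to a stack, it gives a solution only until the sheets begin to interact, and this time tends to zero with their distance.

This paper answers three questions about stacks of arbitrarily many sheets: when they are stable, whether they persist for a time independent of their number, and which equations govern them on large scales.
\par\bigskip

In Minkowski space-time with metric $\eta={\rm diag}(-1,1,1,1)$, the RMHD equations are the nine conservation laws
\begin{equation}
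\p_\mu F^\mu(U)=0,\qquad
F^\mu=\bigl(\rho u^\mu,\ (w+B^2)u^\mu u^\nu-b^\mu b^\nu+q\eta^{\mu\nu},\ u^\mu b^\nu-u^\nu b^\mu\bigr),
\label{rmhd}
\end{equation}
which include $\div H=0$. We take $U=(q,v,H,S)\in\R^8$, that is, total pressure, velocity, magnetic field and entropy. We also regard $v$ and $H$ as 4-vectors, with $v^0=1$ and $H^0=0$. Then
\[
u=\Gamma v,\qquad b=\Gamma^{-1}H+\Gamma(v,H)v,\qquad B^2=b^\mu b_\mu,\qquad q=p+B^2/2,
\]
where $\Gamma$ is the Lorentz factor and $(v,H)$ is the scalar product in $\R^3$. The rest-mass density $\rho$, the enthalpy density $w$ and the sound speed $c$ are given by a smooth equation of state. We assume that $\rho$, $w$ and the temperature are positive and that $0<c<1$. The fluxes have the form
\begin{equation}
F^\mu(U)=qR^\mu+v^\mu R_v(U)+H^\mu R_H(U),\qquad R^\mu=(0,\eta^{\mu\nu},0),
\label{struct}
\end{equation}
and the last blocks of $R_v$ and $R_H$ are $H$ and $-v$.

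For $H\neq0$ put $e=b/B$. The {\it cusp segment} of $U$ is the set of 3-velocities
\begin{equation}
\cC(U)=\Bigl\{\Bigl(\frac{u^k+\sigma e^k}{u^0+\sigma e^0}\Bigr)_{k=1,2,3}:\ |\sigma|<c_T\Bigr\},\qquad c_T^2=\frac{c^2B^2}{wc^2+B^2}.
\label{cusp}
\end{equation}
It is an open segment through $v$, parallel to $H$. We say that two states {\it cross} if their magnetic fields are not collinear and their cusp segments have a common point. This is the covariant form of the condition under which the secondary symmetrization of \cite{FT} applies to a sheet between the two states. For states tangent to a common surface it is an open condition.

We work on $\T^3$, $\T=\R/\mathbb{Z}$, and write $x'=(x^2,x^3)$, $z=(t,x')$, $\nabla=(\p_2,\p_3)$. A prime denotes the $x'$-components of a vector, and $\a$ runs over $0,2,3$. Space-time is foliated by leaves $x^1=\Phi(z,y)$, where $\Phi-y$ is periodic in $(x',y)$. Their conormal is $N={\rm d}x^1-\p_\a\Phi\,{\rm d}x^\a$, and we put $R_N=N_\mu R^\mu$.

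Fix a number $M\ge2$ of phases. A {\it stacking} is a measurable map $\chi=(\chi_1,\dots,\chi_M)$ on $\T$ with $\chi_i\ge0$ and $\sum\chi_i=1$. It is {\it pure} if $\chi_i\in\{0,1\}$; then $\chi_i(y)=1$ means that the leaf $y$ consists of phase $i$. To each phase we assign, on all leaves, a state $U_i=(q,v_i,H_i,S_i)$, a thickness factor $J_i>0$ and a normal pressure gradient $a_i$. The total pressure $q$ is common to all phases. The {\it laminate system} is
\begin{gather}
N\cdot v_i=N\cdot H_i=0,\label{tan}\\
\p_\a\bigl(J_iv_i^\a R_v(U_i)+J_iH_i^\a R_H(U_i)\bigr)+J_i\bigl(R^\a\p_\a q+a_iR_N\bigr)=0,\qquad i=1,\dots,M,\label{phase}\\
\p_yq=\sum_i\chi_iJ_ia_i,\qquad \p_y\Phi=\sum_i\chi_iJ_i.\label{couple}
\end{gather}
For a pure stacking, the function equal to $U_i$ on the leaves of phase $i$ is a bounded weak solution of \eqref{rmhd} that conserves entropy (Section \ref{sec:2}). The jumps of $\chi$ are its current-vortex sheets. For a general stacking, \eqref{tan}--\eqref{couple} describes a mixture with volume fractions $\chi_iJ_i/\p_y\Phi$. It will turn out to be the homogenized system.

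The last four equations in \eqref{phase} are solved by a flux function $\beta_i$, linear in $x'$ up to a periodic function:
\[
J_iH_i'=(\p_3\beta_i,-\p_2\beta_i),\qquad \p_t\beta_i+v_i'\cdot\nabla\beta_i=0 .
\]
Put $\varpi_i=v_i'\cdot H_i'$. As the unknown we take
\[
X=\bigl(q,\Phi,(\beta_i,\varpi_i,S_i,J_i,a_i)_{i\le M}\bigr).
\]
If $\nabla\beta_i\ne0$, the {\it value} $(q,\p_z\Phi,(\p_z\beta_i,\varpi_i,S_i,J_i)_i)$ of $X$ determines all the $U_i$, so that \eqref{tan} and the last four equations in \eqref{phase} hold identically. Let $\cO$ be the open set of values for which the $J_i$ are positive and the $U_i$ are physical states that {\it cross pairwise}.

A {\it profile} is a function $X$ which is Lipschitz in $y$ with values in $C^\infty([0,T]\times\T^2)$. Its norms are
\[
|X|_s=\|X\|_{W^{1,\infty}(\T_y;\,H^s((0,T)\times\T^2))},
\]
where the linear parts of $\Phi$ and $\beta_i$ are measured by their coefficients. Except in Theorem \ref{t3}, solutions are profiles with values in $\cO$.

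Initial data consist of $\Phi$ and the value of $X$ at $t=0$, subject to the second equation in \eqref{couple}. They determine all $X_n=\p_t^nX|_{t=0}$ (Section \ref{sec:3}). The data are {\it compatible} if every $X_n$ is Lipschitz in $y$ with values in $C^\infty(\T^2)$, and we then put
\[
\jet{X}_s=\sum_{n\le s}\|X_n\|_{W^{1,\infty}(\T;H^s(\T^2))}.
\]
For finitely many sheets and piecewise smooth data, compatibility is the usual continuity of $\p_t^nq$ and $\p_t^n\Phi$ across the sheets. For smooth $\chi$ and smooth data it is automatic.

The following are the first two main results. No constant in them depends on a stacking.

\begin{theorem}\label{t1}
For every $s$ there is $s'$ with the following properties. Let $\cK\subset\cO$ be compact and $R>0$.

{\rm (a)} There are $T,C>0$, depending only on $s,\cK,R$, such that for every stacking and all compatible data with values in $\cK$ and $\jet{X}_{s'}\le R$, system \eqref{tan}--\eqref{couple} has a unique solution on $[0,T]$, and $|X|_s\le C$.

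{\rm (b)} Let $T>0$ be arbitrary. There are $\delta,C>0$, depending only on $s,\cK,R,T$, such that the following holds for every stacking. If $\bar X$ is a solution on $[0,T]$ with values in $\cK$ and $|\bar X|_{s'}\le R$, then all compatible data with $\jet{X-\bar X}_{s'}\le\delta$ have a solution on $[0,T]$, and $|X-\bar X|_s\le C\jet{X-\bar X}_{s'}$.
\end{theorem}

\begin{theorem}\label{t2}
For every $s$ there is $s'$ with the following property. Let $X$ be a solution on $[0,T]$ for a stacking $\chi$, with values in a compact $\cK\subset\cO$ and $|X|_{s'}\le R$. Let $0<t_0<T$. There are $\varepsilon_0,C>0$, depending only on $s,\cK,R,t_0,T$, such that every stacking $\widetilde\chi$ with
\[
\varepsilon:=\sup_{0\le y\le1}\Bigl|\int_0^y(\widetilde\chi-\chi)\Bigr|\le\varepsilon_0
\]
has a solution $\widetilde X$ on $[t_0,T]$ satisfying
\[
|\widetilde X|_s\le C,\qquad \sup_y\|\widetilde X-X\|_{H^s((t_0,T)\times\T^2)}\le C\varepsilon .
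\]
\end{theorem}

Given $\chi$, divide $\T$ into $n$ equal cells, and divide each cell into $M$ layers in proportion to the cell averages of the $\chi_i$. This pure stacking has $\varepsilon=O(1/n)$. Thus every solution of the homogenized system is approximated, uniformly in each phase and with error $O(1/n)$, by exact RMHD flows with at most $Mn$ sheets. These flows generate the Young measure $\sum_i(\chi_iJ_i/\p_y\Phi)\,\delta_{U_i}$.

The third main result shows that the crossing condition is sharp. Constant states with the same $q$ and with $v^1=H^1=0$ define the {\it planar} profile $\Phi=y$, $J_i=1$, $a_i=0$. It is a solution for every stacking.

\begin{theorem}\label{t3}
Let $U_1,U_2$ be such states with non-collinear magnetic fields. Suppose that the closures of $\cC(U_1)$ and $\cC(U_2)$ are disjoint, and let $0<\vartheta<1$.

{\rm (a)} For $\chi\equiv(\vartheta,1-\vartheta)$, the linearization about the planar profile has exponential solutions of arbitrarily large growth rate.

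{\rm (b)} Consider the pure stacking of period $1/n$ with layers of thickness $\vartheta/n$ and $(1-\vartheta)/n$. There is $c_0>0$ such that, for all large $n$, the linearization has a nontrivial solution $e^{i(\zeta\cdot x'-\tau t)}\Xi(y)$ with $\Im\tau\ge c_0n$ and $|\tau|+|\zeta|\le n/c_0$.
\end{theorem}

Sections \ref{sec:2} and \ref{sec:3} contain the symmetrization and the linear theory. Theorems \ref{t1} and \ref{t2} are proved in Section \ref{sec:4}, and Theorem \ref{t3} in Section \ref{sec:5}. We first compare the results with earlier work and describe the method.
\par\bigskip

Trakhinin \cite{T05} introduced the secondary symmetrization of classical MHD and obtained from it a sufficient stability condition for one sheet. Nonlinear existence was proved by Chen and Wang \cite{CW} and by Trakhinin \cite{T09}; see Zhang \cite{Zh} for surface tension and for further references. Freist\"uhler and Trakhinin \cite{FT} found the relativistic symmetrizations, proved linear stability of a planar relativistic sheet, and indicated that the nonlinear argument of \cite{T09} carries over. The relativistic plasma-vacuum interface is studied in \cite{STW}. In \cite{T05,FT} the crossing condition appears only as a sufficient condition, suggested by the method. Theorems \ref{t1} and \ref{t3} show that, up to the borderline case, it is exactly the condition under which two plasmas with non-collinear fields can be stacked in every way.

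For periodic magnetic structures there is a linear normal mode theory, see e.g.\ \cite{MBP}. In the nonlinear theory, oscillations of amplitude one along linearly degenerate fields were studied by Serre \cite{Se}. Cheverry, Gu\`es and M\'etivier \cite{CGM2} constructed stable multidimensional oscillations of this size. In gas dynamics these are entropy waves, while strong oscillations of the velocity are in general unstable \cite{CGM1}. Similarly, the usual model of two fluids with one pressure and two velocities is not hyperbolic \cite{SW}. In Theorem \ref{t2} both the velocity and the magnetic field oscillate with amplitude one, no periodicity or analyticity is assumed, and the limit is a well-posed model with one pressure and $M$ velocities.

The proof rests on two observations. First, equations \eqref{phase} contain no $y$-derivative. Each phase can therefore be continued to the leaves that it does not occupy, and it stays Lipschitz in $y$ because $q$ and $\Phi$ do. The stacking enters only through the convex combinations in \eqref{couple}. Second, all phases can be given the {\it same} energy flux across the leaves, up to harmless terms. This flux disappears on integration in $y$, whatever $\chi$ is. At leading order and for two phases, this is the idea of \cite{T05,FT}. For $M\ge3$ the segments need not have a common point, so we use a pseudodifferential secondary symmetrization, supplied by Helly's theorem. Lower-order terms of the flux must be matched as well, since otherwise they add up over the sheets. Here we use non-collinearity, which also controls the front in \cite{T05}, and Alinhac's good unknown \cite{Al}.

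We point out the limits of the results. The magnetic field is tangent to every leaf, which is more than the theory of a single sheet requires. The estimates lose derivatives. Theorem \ref{t3} is a linear statement. The borderline cases, in which the segments only touch or the fields are collinear, are not decided; exactly antiparallel stripes belong to them.

\section{Symmetrization of RMHD along magnetic surfaces}
\label{sec:2}

We first relate the laminate system to \eqref{rmhd}. Since $\p_y\Phi$ is bounded below by a positive constant, $(z,y)\mapsto(t,\Phi,x')$ is bi-Lipschitz. Let $\bar F^\mu=\sum_i(\chi_iJ_i/\p_y\Phi)F^\mu(U_i)$, let $\psi(t,x)$ be a test function, and put $\Psi=\psi(t,\Phi,x')$. By \eqref{struct} and \eqref{tan} we have $N_\mu F^\mu(U_i)=qR_N$. Hence
\[
\int\bar F^\mu\p_\mu\psi\,{\rm d}t\,{\rm d}x=\int\Bigl(\sum_i\chi_iJ_iF^\a(U_i)\p_\a\Psi+qR_N\p_y\Psi\Bigr){\rm d}z\,{\rm d}y .
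\]
By \eqref{couple}, $\p_y(qR_N)=\sum_i\chi_i(J_ia_iR_N-qR^\a\p_\a J_i)$. Integration by parts and \eqref{phase} show that the integral vanishes. For a pure stacking this is the weak form of \eqref{rmhd}.

If $N\cdot v=N\cdot H=0$, define covectors on the space of perturbations $V=\delta U$ by
\[
\ell_qV=\delta q,\qquad \ell_vV=N\cdot\delta v,\qquad \ell_HV=N\cdot\delta H .
\]
They are linearly independent. With $F^\mu_U=\p F^\mu/\p U$, formula \eqref{struct} gives
\begin{equation}
N_\mu F^\mu_U=R_N\ell_q+R_v\ell_v+R_H\ell_H .
\label{normal}
\end{equation}
Dividing \eqref{phase} by $J_i$ and dropping the index $i$, we obtain
\begin{equation}
F^\a_U\p_\a U+aR_N+d_vR_v+d_HR_H=0,\qquad d_v=v^\a\p_\a\log J,\quad d_H=H^\a\p_\a\log J .
\label{noncons}
\end{equation}
By \eqref{normal}, this is the quasilinear form of \eqref{rmhd} with $a,d_v,d_H$ in place of the normal derivatives of $q$ and of the normal components of $v,H$. In particular it implies $v^\a\p_\a S=0$, and entropy is conserved in the same way as mass.

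The next lemma contains the two symmetrizations of \cite{FT}, in the form that we need.

\begin{lemma}\label{l1}
There are $8\times9$ matrices $D_v(U)$, $D_H(U)$, smooth for $H\neq0$, such that $A_v^\mu=D_vF^\mu_U$ and $A_H^\mu=D_HF^\mu_U$ are symmetric and have the following properties.

{\rm (i)} If $N\cdot v=N\cdot H=0$, then $N_\mu A_v^\mu=\ell_q\otimes\ell_v+\ell_v\otimes\ell_q$ and $N_\mu A_H^\mu=\ell_q\otimes\ell_H+\ell_H\otimes\ell_q$.

{\rm (ii)} $A^0_v+\lambda A^0_H>0$ whenever $v+\lambda H\in\cC(U)$.
\end{lemma}

\begin{proof}
Put $\widetilde w=w+B^2$, $K=wc^2+B^2$, $\theta=wc^2/K$ and $\kappa=\theta B^2$. Then $c_T^2=\kappa/w<B^2/\widetilde w$. Write
\[
\pi=\delta q,\quad \delta u=v_\|e+v_\perp,\quad \delta b=\delta B\,e+Bh_\perp+Bv_\|u,\quad h_\|=\frac{\delta B}{B}-\frac{\delta p}{wc^2},
\]
where $v_\perp,h_\perp$ are orthogonal to $u$ and $e$. Then $(\pi,v_\perp,h_\perp,v_\|,h_\|,\delta S)$ are coordinates for $V$, and
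\[
\delta p=\theta\pi-\kappa h_\|,\qquad \delta B/B=\pi/K+\theta h_\| .
\]
Freeze $U$, and let $D=u^\mu\p_\mu$ and $\p_e=e^\mu\p_\mu$. In the rest frame, the components of $F_U^\mu\p_\mu V$ are invertible linear combinations of
\[
D\delta p+wc^2\div\delta v,\qquad D\delta B+B\,\div v_\perp,\qquad \div\delta H,\qquad wDv_\|+\p_e\delta p
\]
and of $L_3,L_4,L_7$ below. Hence they are invertible combinations of the nine expressions
\begin{equation}
\begin{aligned}
L_1&=K^{-1}D\pi+\theta\p_ev_\|+\div v_\perp, & L_2&=K^{-1}\p_e\pi+\theta\p_eh_\|+\div h_\perp,\\
L_3&=\widetilde wDv_\perp-B^2\p_eh_\perp+\nabla_\perp\pi, & L_4&=Dh_\perp-\p_ev_\perp,\\
L_5&=wDv_\|-\kappa\p_eh_\|+\theta\p_e\pi, & L_6&=Dh_\|-\p_ev_\|,\qquad L_7=D\delta S .
\end{aligned}
\label{L}
\end{equation}
Multiply $(L_1,\dots,L_7)$ by $(\pi,0,v_\perp,B^2h_\perp,v_\|,\kappa h_\|,\delta S)$ and by $(0,\pi,h_\perp,\widetilde wv_\perp,h_\|,wv_\|,0)$. The results are $\frac12\p_\mu E_u^\mu$ and $\frac12\p_\mu E_e^\mu$, where
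\begin{align*}
E_u={}&\bigl(\pi^2/K+\widetilde w|v_\perp|^2+B^2|h_\perp|^2+wv_\|^2+\kappa h_\|^2+\delta S^2\bigr)u\\
&+2\bigl(\theta\pi v_\|-B^2h_\perp\cdot v_\perp-\kappa h_\|v_\|\bigr)e+2\pi v_\perp,\\
E_e={}&2\bigl(\widetilde wh_\perp\cdot v_\perp+wh_\|v_\|\bigr)u\\
&+\bigl(\pi^2/K+2\theta\pi h_\|-\widetilde w|v_\perp|^2-B^2|h_\perp|^2-wv_\|^2-\kappa h_\|^2\bigr)e+2\pi h_\perp .
\end{align*}
Express $v$ and $H$ as combinations of $u$ and $e$. The same combinations of the two multipliers define $D_v$ and $D_H$. Then $A_v^\mu$ and $A_H^\mu$ are the symmetric matrices of the corresponding combinations of $E_u^\mu$ and $E_e^\mu$. Since $N\cdot E_u=2\pi N\cdot\delta u$ and $N\cdot E_e=2\pi N\cdot\delta e$, we get (i).

For (ii) we show that $\xi\cdot(E_u+\sigma E_e)$ is positive definite if $|\sigma|<c_T$ and $\xi$ is a timelike covector with $\xi\cdot u>0$. In the rest frame, with $\delta E=-\delta v\times H$,
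\[
E_u=\bigl(\delta p^2/(wc^2)+w|\delta v|^2+|\delta E|^2+|\delta H|^2+\delta S^2,\ \ 2\delta p\,\delta v+2\delta E\times\delta H\bigr).
\]
Since $c<1$, the claim holds for $\sigma=0$. For general $\sigma$ it holds if $\xi$ is the time direction of the rest frame, because $\sigma^2<\kappa/w<B^2/\widetilde w$. The cone of the $\xi$ is connected, so it remains to exclude a kernel.

A plane wave with conormal $\xi$ and amplitude in the kernel satisfies
\[
L_1+\sigma L_2=0,\quad L_3+\sigma\widetilde wL_4=\sigma L_3+B^2L_4=0,\quad L_5+\sigma wL_6=\sigma L_5+\kappa L_6=0,\quad L_7=0 .
\]
Thus $L_3=\dots=L_7=0$. The identity $DL_2-\p_eL_1=\theta\p_eL_6+\div L_4$ then gives $(\xi\cdot(u+\sigma e))L_2=0$. So all the $L$'s vanish and $\xi\cdot E_u=0$. The amplitude is therefore zero.
\end{proof}

Comparing (i) with \eqref{normal}, we find
\begin{equation}
D_v(R_N,R_v,R_H)=(\ell_v,\ell_q,0),\qquad D_H(R_N,R_v,R_H)=(\ell_H,0,\ell_q).
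\label{DR}
\end{equation}

\begin{lemma}\label{l2}
There are coordinates $V=(V_q,V_v,W)\in\R\times\R\times\R^6$, depending smoothly on $(U,N)$, in which $V_q=\ell_qV$, $V_v=\ell_vV$, and the first component of $W$ is $V_H=\ell_HV$. In these coordinates $A_v^0$ is block diagonal with blocks of sizes $2$ and $6$, and the upper left $2\times2$ block of $A_H^0$ vanishes.
\end{lemma}

\begin{proof}
The last block of $F^0$ is the 4-vector $H$, and $F^0_U$ is injective since $A_v^0>0$. So its range is the hyperplane on which the time component of the last block vanishes. Hence $R_N=F_U^0Z_1$ and $R_v=F_U^0Z_2$, where the magnetic components of $Z_1$ and $Z_2$ are $0$ and $H$. In particular $\ell_HZ_1=\ell_HZ_2=0$. By \eqref{DR},
\[
A_v^0Z_1=\ell_v,\qquad A_v^0Z_2=\ell_q,\qquad A_H^0Z_1=\ell_H,\qquad A_H^0Z_2=0 .
\]
Thus the form $A_H^0$ vanishes on the span of $Z_1,Z_2$, and the $A_v^0$-orthogonal complement of this span is $\ker\ell_q\cap\ker\ell_v$. Let $W$ be the coordinates of the projection of $V$ to this complement. As coordinates there we use $\ell_H$, the components of $v_\perp$ and $h_\perp$ orthogonal to $N$, and $v_\|,h_\|,\delta S$.
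\end{proof}

The crossing condition enters through the following lemma.

\begin{lemma}\label{l3}
There are smooth real functions $\omega,\lambda_1,\dots,\lambda_M$ on $\cO\times(\R^2\setminus0)$, homogeneous in $\zeta\in\R^2$ of degrees $1,0,\dots,0$, such that
\[
v_i+\lambda_iH_i\in\cC(U_i),\qquad (v_i'+\lambda_iH_i')\cdot\zeta=\omega\qquad\mbox{for all }i.
\]
\end{lemma}

\begin{proof}
The requirements are convex in $(\omega,\lambda)$. By a partition of unity it suffices to satisfy them near one point of $\cO\times S^1$. The sets $I_i=\{Z'\cdot\zeta:Z\in\cC(U_i)\}$ are intervals, and they intersect pairwise. By non-collinearity, at most one of the numbers $H_i'\cdot\zeta$ vanishes.

If none vanishes, the $I_i$ are open. By Helly's theorem on the line they have a common point, which we take for $\omega$. If $H_l'\cdot\zeta=0$, then $I_l=\{v_l'\cdot\zeta\}$ lies in all the other intervals, and these are open. We then take $\omega=v_l'\cdot\zeta$ and $\lambda_l=0$ in a neighbourhood. In both cases the remaining $\lambda_i$ are $(\omega-v_i'\cdot\zeta)/(H_i'\cdot\zeta)$.
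\end{proof}

\begin{remark}\rm
The proofs below use RMHD only through \eqref{struct}, \eqref{L} and Lemma \ref{l1}. In classical MHD, \eqref{struct} holds with an additional constant energy component in $R^0$. Formulas \eqref{L} hold with $w=\widetilde w=\rho$, $u=v$ and $b=H$, and Lemma \ref{l1}(ii) is then immediate. So all three theorems hold in classical MHD, with $\cC(U)=\{v+\lambda H:\lambda^2<c^2/(\rho c^2+|H|^2)\}$. Crossing is then the condition of \cite{T05}.
\end{remark}

\section{Linear stability of laminates}
\label{sec:3}

Write the laminate system as $\cF_\chi(X)=0$. Here $\cF_\chi$ consists of the first five components of \eqref{noncons} for each phase, and of the two equations \eqref{couple}. For a right-hand side $f=((f_i)_i,f_q,f_\Phi)$ put
\[
\|f\|_s=\sum_i|f_i|_s+\|(f_q,f_\Phi)\|_{L^\infty(\T;H^s)} .
\]
A function is {\it flat} if all these norms (or all norms $|\cdot|_s$, for an unknown) are finite and it vanishes to infinite order at $t=0$. Let $\cL$ be the linearization of $\cF_\chi$ at a profile $X$, which need not be a solution. We denote the perturbation of $X$ by $\Xi$, and those of $q,\Phi,J_i$ by $\pi,\varphi,j_i$.

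\begin{proposition}\label{p1}
There is an integer $m$ with the following properties. Let $X$ have values in a compact $\cK\subset\cO$, and let $|X|_m\le R$.

{\rm (a)} For every stacking and every flat $f$, the equation $\cL\Xi=f$ has a unique flat solution, and
\begin{equation}
|\Xi|_s\le C_s\bigl(\|f\|_{s+m}+|X|_{s+m}\|f\|_m\bigr),\qquad s\ge0 .
\label{tame}
\end{equation}
The constants depend only on $s,\cK,R,T$. The estimate also holds if $\Xi$ and $f$ are restricted to a shorter interval $[0,T']$.

{\rm (b)} If flat $\pi,\varphi$ are prescribed and \eqref{couple} is omitted, the linearized phase equations have a unique flat solution. It satisfies \eqref{tame} with $\|f\|_s$ replaced by $|((f_i)_i,\pi,\varphi)|_s$.
\end{proposition}

The rest of this section is the proof. We first derive \eqref{tame} for a given flat solution, and then prove existence. We drop the index $i$ when only one phase is involved.

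\paragraph{The good unknown.} Define $Y\in\R^8$ by
\[
\ell_qY=a,\quad \ell_vY=d_v,\quad \ell_HY=d_H,\quad Y_v'=J^{-1}\p_yv',\quad Y_H'=J^{-1}\p_yH',\quad Y_S=0,
\]
and put $V=\delta U-\varphi Y$. The functions $Y$ and $V$ are only bounded in $y$, but we shall not differentiate them in $y$. Let
\[
\cD_v=v^\a\p_\a-d_v,\qquad \cD_H=H^\a\p_\a-d_H .
\]
The linearization of \eqref{tan} gives
\begin{equation}
V_q=\pi-a\varphi,\qquad V_v=\cD_v\varphi,\qquad V_H=\cD_H\varphi .
\label{kin}
\end{equation}
All nine components of \eqref{noncons} can be linearized, since the last four vanish for every profile. Differentiating $V+\varphi Y$ produces the term
\[
F_U^\a Y\p_\a\varphi=aR^\a\p_\a\varphi+(Y_v'\cdot\nabla\varphi)R_v+(Y_H'\cdot\nabla\varphi)R_H+(v^\a\p_\a\varphi)\p_UR_vY+(H^\a\p_\a\varphi)\p_UR_HY .
\]
Its first part cancels $a\,\delta R_N=-aR^\a\p_\a\varphi$. By \eqref{kin}, its last two parts are linear in $(V,\varphi)$. Put
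\[
\fa=J\delta a,\qquad \fd_v=J\delta d_v+\p_yv'\cdot\nabla\varphi,\qquad \fd_H=J\delta d_H+\p_yH'\cdot\nabla\varphi .
\]
We multiply by $JD_v$ and $JD_H$, use \eqref{DR}, absorb $J$ in the matrices, and pass to the coordinates of Lemma \ref{l2}. In these coordinates $\ell_q,\ell_v,\ell_H$ are constant. We obtain
\begin{gather}
A_v^\a\p_\a V+\fa\,\ell_v+\fd_v\ell_q=\cdots,\qquad A_H^\a\p_\a V+\fa\,\ell_H+\fd_H\ell_q=\cdots,\label{sym}\\
\fd_v=\cD_vj+\p_yv'\cdot\nabla\varphi+\cdots,\qquad \fd_H=\cD_Hj+\p_yH'\cdot\nabla\varphi+\cdots,\label{thick}\\
\p_y\pi=\sum_i\chi_i(\fa_i+a_ij_i)+f_q,\qquad \p_y\varphi=\sum_i\chi_ij_i+f_\Phi .\label{ycouple}
\end{gather}
The dots stand for linear functions of $(V,\varphi,f_i)$ without derivatives. It is essential that the {\it same} operators $\cD_v,\cD_H$ act on $\varphi$ in \eqref{kin} and on $j$ in \eqref{thick}.

\paragraph{Tangential derivatives.} Until the end of the energy estimate, $\langle\ ,\ \rangle$ and $\|\cdot\|$ refer to $L^2(\T^2)$, and $\|\cdot\|_{\pm}$ to $H^{\pm1}(\T^2)$, at fixed $(t,y)$. Choose $m_0$ so large that $M_l=1+|X|_{l+m_0}$ controls, uniformly in $y$, the $z$-derivatives of order at most $l+2$ of all coefficients above. For each phase put
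\begin{gather*}
\cN^{k}=\sum_{|\gamma|\le k}\bigl(\|\p_z^\gamma V\|+\|\p_z^\gamma\varphi\|+\|\p_z^\gamma j\|_{-}\bigr),\\
\cN=\cN^k+\sum_{l=1}^kM_l\cN^{k-l}+\sum_{l=0}^kM_l\sum_{|\gamma|\le k-l+1}\|\p_z^\gamma f\| .
\end{gather*}
The letters $r$ and $g$ denote arbitrary functions with
\[
\|r\|\lesssim\cN,\qquad \|g\|_++\|\p_tg\|\lesssim\cN,\qquad g|_{t=0}=0 .
\]
Implicit constants depend only on $k,\cK,R,T$.

Fix $k$ and replace each unknown by the vector of its $z$-derivatives of order at most $k$. In $\p_z^\gamma\cD_v$ and $\p_z^\gamma\cD_H$, keep the commutator terms in which exactly one derivative falls on $v'$ or $H'$ as part of the operator. Then
\[
\cD_v=\p_t+v'\cdot\nabla+c_v,\qquad \cD_H=H'\cdot\nabla+c_H,
\]
where $c_v,c_H$ are now matrices, Lipschitz in $y$, and are again the same for $\varphi$ and $j$. The other commutator terms in $\cD_v\varphi$, $\cD_H\varphi$, $a\varphi$ contain at most $k-1$ derivatives of $\varphi$, so they are of type $g$. Those in $\cD_vj$, $\cD_Hj$, $aj$ contain at most $k-1$ derivatives of $j$, so they are of type $r$. All remaining commutators are of type $r$.

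Therefore \eqref{kin}--\eqref{ycouple} remain valid, with errors $g$ in \eqref{kin} and in the equation for $\p_y\varphi$, and errors $r$ elsewhere. In \eqref{ycouple} the errors of phase $i$ carry the weight $\chi_i$.

\paragraph{Estimates in $H^{-1}$.} Call a function $h$ {\it slow} if $h|_{t=0}=0$ and $\|h\|+\|\p_th\|_{-}\lesssim\cN$. An operator of order $-1$ in $x'$, smooth in $t$, maps slow functions to functions of type $g$.

By Lemma \ref{l2}, the $W$-rows of the first equation in \eqref{sym} show that $W$ is slow. By \eqref{kin}, $\varphi$ and $\cD_H\varphi$ are slow. The $q$-row of the second equation in \eqref{sym} contains neither $\p_tV_q$ nor $\p_tV_v$. Together with \eqref{thick} this gives
\begin{equation}
\|\fd_H\|_{-}+\|\cD_Hj\|_{-}\lesssim\cN .
\label{Hj}
\end{equation}
Each of $\p_tV$, $\fa$, $\fd_v$ has the form $h=\p_t(GV)+h_1$, with a coefficient matrix $G$ and $\|h_1\|_{-}\lesssim\cN$. Write $I\simeq0$ if, for every $\epsilon>0$,
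\[
\Bigl|\int_0^tI\,{\rm d}t'\Bigr|\le\epsilon\|V(t)\|^2+C_\epsilon\int_0^t\cN^2{\rm d}t' .
\]
Integrating by parts in time and using $\|g(t)\|\lesssim\int_0^t\cN$, we see that
\begin{equation}
\langle h,g\rangle\simeq0\qquad\mbox{for all }h\mbox{ of this form}.
\label{hg}
\end{equation}
Finally, $\cD_v\varphi=r$, and \eqref{thick} gives $\|\cD_v(j-GV)\|_{-}\lesssim\cN$ for a suitable $G$. The transport estimates in $L^2$ and $H^{-1}$ yield
\begin{equation}
\|\varphi(t)\|^2+\|j(t)\|_{-}^2\lesssim\|V(t)\|^2+\int_0^t\cN^2 .
\label{transport}
\end{equation}

\paragraph{Operators common to all phases.} We use the standard calculus of pseudodifferential operators in $x'$, with $t$ and $y$ as parameters. All symbols below have $t$- and $y$-derivatives of the same order as themselves. Only a fixed number of seminorms is used, and these are bounded in terms of $|X|_m$.

Multiply the symbol $\lambda_i$ of Lemma \ref{l3} by a cut-off with values in $[0,1]$ that vanishes for $|\zeta|\le\Lambda$ and equals $1$ for $|\zeta|\ge2\Lambda$. From now on $\lambda_i$ denotes the self-adjoint part of the resulting operator. The admissible $\lambda$ in Lemma \ref{l1}(ii) form an interval containing $0$, so the symbol of $A_v^0+\lambda A_H^0$ is uniformly positive. Its $\zeta$-derivatives are $O(1/\Lambda)$. The usual square root argument shows that, for a fixed large $\Lambda$,
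\begin{equation}
E:=\langle A_v^0V,V\rangle+\Re\langle A_H^0V,\lambda V\rangle\gtrsim\|V\|^2 .
\label{coerc}
\end{equation}

The operators $P_i=\cD_{v,i}+\lambda_i\cD_{H,i}$ all have the principal part $\p_t+i\,{\rm Op}(\omega)$. Their differences thus have order $0$. Let $\Psi_l$ be the operator with symbol
\[
\psi_l=\frac{\prod_{n\ne l}(H_n'\cdot\zeta)^2}{\sum_i\prod_{n\ne i}(H_n'\cdot\zeta)^2},
\]
set equal to $1/M$ at $\zeta=0$. The denominator is positive for $\zeta\neq0$ by non-collinearity, and $\sum\Psi_l$ is the identity. Define
\[
P=\sum_l\Psi_lP_l,\qquad \mathcal{A}=\sum_l\Psi_la_l .
\]
Then $P-P_i=\sum_{l\ne i}\Psi_l(P_l-P_i)$, and similarly for $\mathcal{A}-a_i$. For $l\ne i$ the symbol $\psi_l$ is divisible by $H_i'\cdot\zeta$. Consequently, {\it for every phase},
\begin{equation}
P=\cD_v+\lambda\cD_H+\mu_1\cD_H+\mu_2,\qquad \mathcal{A}=a+\mu_3\cD_H+\mu_4,
\label{common}
\end{equation}
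where $\mu_1,\dots,\mu_4$ have order $-1$ and depend on the phase.

Put $Q=\pi-\mathcal{A}\varphi$. The functions $Q$ and $P\varphi$ do not depend on the phase. Since $\varphi$ and $\cD_H\varphi$ are slow, \eqref{kin} and \eqref{common} give
\begin{equation}
V_q=Q+g,\qquad V_v+\lambda V_H=P\varphi+g .
\label{match1}
\end{equation}
In particular $\|Q\|+\|P\varphi\|\lesssim\cN$ for every phase. Differentiating \eqref{common} in $y$, we get
\[
(\p_yP)\varphi=\p_yv'\cdot\nabla\varphi+\lambda(\p_yH'\cdot\nabla\varphi)+(\p_y\lambda)\cD_H\varphi+r,
\]
and the third term is also of type $r$. With \eqref{thick}, \eqref{Hj} and \eqref{common} this gives
\begin{equation}
\fd_v+\lambda\fd_H=Pj+(\p_yP)\varphi+r,\qquad (a-\mathcal{A})j=r .
\label{match2}
\end{equation}
Equations \eqref{ycouple} therefore become
\begin{equation}
\p_yQ=\sum_i\chi_i(\fa_i+r_i),\qquad \p_y(P\varphi)=\sum_i\chi_i(\fd_{v,i}+\lambda_i\fd_{H,i}+r_i).
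\label{match3}
\end{equation}

\paragraph{The energy estimate.} Pair the first equation in \eqref{sym} with $V$ and the second with $\lambda V$, add, and take real parts. By symmetry of the matrices, the terms with $x'$-derivatives are $O(\|V\|^2)$. The terms with time derivatives equal
\[
\tfrac12\,\p_tE-\tfrac12\,\Re\langle\p_tV,[\lambda,A_H^0]V\rangle+O(\|V\|^2).
\]
The commutator has order $-1$, and its upper left $2\times2$ block vanishes. So each term of the pairing either contains $\p_tW$ and is $O(\cN^2)$, or contains an operator of order $-1$ applied to $W$ and is covered by \eqref{hg}. Hence
\[
\tfrac12\,\p_tE+\Re\langle\fa,V_v+\lambda V_H\rangle+\Re\langle\fd_v+\lambda\fd_H,V_q\rangle\simeq0 .
\]
By \eqref{match1}, \eqref{Hj} and \eqref{hg}, we obtain for each phase
\[
\tfrac12\,\p_tE_i+\Re\langle\fa_i,P\varphi\rangle+\Re\langle\fd_{v,i}+\lambda_i\fd_{H,i},Q\rangle\simeq0 .
\]
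Now multiply by $\chi_i$ and sum over $i$. By \eqref{match3}, the last two terms add up to
\[
\p_y\,\Re\langle Q,P\varphi\rangle+O\Bigl(\sum_i\chi_i\cN_i^2\Bigr).
\]
The $y$-derivative disappears on integration over $\T$. No derivative of $\chi$ has appeared. Using \eqref{coerc} and \eqref{transport}, we conclude that
\[
\int_\T\sum_i\chi_i(\cN_i^k)^2(t)\,{\rm d}y\lesssim\int_0^t\int_\T\sum_i\chi_i\cN_i^2\,{\rm d}y\,{\rm d}t' .
\]
Let $I_k^2$ be the integral of the left-hand side over $[0,T]$. Gronwall's lemma gives
\[
I_k\lesssim\sum_{l=1}^kM_lI_{k-l}+\sum_{l=0}^kM_l\|f\|_{k-l+1}.
\]
By interpolation, $M_lM_{l'}\lesssim M_{l+l'}$ and $M_l\|f\|_{k-l+1}\lesssim\|f\|_{k+1}+M_k\|f\|_1$. Induction on $k$ now yields
\[
I_k\lesssim\|f\|_{k+1}+M_k\|f\|_1 .
\]
Since $\sum\chi_i=1$ and $\pi=V_q+a\varphi$, this is a tame bound for $(\pi,\varphi)$ in $L^2(\T;H^k)$, without weights. Here and below, a tame bound is one of the form \eqref{tame}, with a loss independent of the order.

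\paragraph{The remaining norms.} We return to the undifferentiated equations. Fix a leaf and a phase, whether or not $\chi_i(y)$ vanishes, and regard $\pi,\varphi$ as known. Then $V_q,V_v$ are known from \eqref{kin}. The $W$-rows of the first equation in \eqref{sym} form a symmetric hyperbolic system for $W$ on $\T^2$, and the other two rows give $\fa$ and $\fd_v$. Next, $j$ and $\delta\beta$ solve the transport equations in \eqref{thick} and
\[
(\p_t+v'\cdot\nabla)\delta\beta=-\delta v'\cdot\nabla\beta .
\]
The standard estimates for these equations bound all components of $\Xi$ on the leaf tamely in terms of $(\pi,\varphi,f_i)$ on that leaf.

So $\Xi$ is bounded in $L^2_y$. By \eqref{ycouple}, $(\pi,\varphi)$ is bounded in $H^1_y\subset L^\infty_y$. The estimate on the leaves then bounds $\Xi$ in $L^\infty_y$, and \eqref{ycouple} bounds $(\pi,\varphi)$ in $W^{1,\infty}_y$. Finally, differentiate in $y$ the linearized phase equations, written in terms of $\Xi$. Their coefficients are Lipschitz in $y$. Thus $\p_y\Xi$ solves the same equations, with sources that have already been estimated, and the estimate on the leaves applies once more.

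Each of these steps is tame. This proves \eqref{tame} and the estimate in (b). All steps are causal, so they also apply on shorter intervals.

\paragraph{Existence.} Differentiate the equation for $\p_y\varphi$ once in $t$. The linearized system can then be solved for the $5M+2$ quantities
\[
\p_t\pi,\qquad \p_t^2\varphi,\qquad (\p_t^2\delta\beta_i,\ \p_t\delta\varpi_i,\ \p_t\delta S_i,\ \p_tj_i,\ \delta a_i)_{i\le M}.
\]
To see this, take an element of the kernel of their coefficient matrix, and let $Z_i$ be the corresponding part of $\p_t\delta U_i$. Then $\ell_qZ_i=\p_t\pi$, $\ell_vZ_i=\p_t^2\varphi$, and
\[
J_iF_U^0Z_i+J_i\delta a_iR_N+\p_tj_iR_v=0,\qquad \sum_i\chi_iJ_i\delta a_i=\sum_i\chi_i\p_tj_i=0 .
\]
By \eqref{DR},
\[
J_i\,Z_i\cdot D_vF_U^0Z_i+J_i\delta a_i\,\p_t^2\varphi+\p_tj_i\,\p_t\pi=0 .
\]
Summing with the weights $\chi_i$, we get $Z_i=0$ for at least one $i$. Hence $\p_t\pi=\p_t^2\varphi=0$, and then $Z_i=0$ for all $i$. Since $R_N$ and $R_v$ are independent, all the listed quantities vanish. The same matrix governs the nonlinear system, so the initial data determine all $X_n$, as stated in the introduction.

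Suppose first that $\chi$, $X$ and the equation of state are real analytic near the sets in question, and that $f$ is smooth. Eliminate the $\delta a_i$, and introduce the first derivatives of $\varphi$ and $\delta\beta_i$ as new unknowns. We obtain a first-order system solved for the time derivatives, with analytic coefficients.

Its range on smooth flat functions is dense among smooth flat functions. Indeed, a functional that annihilates the range is a distribution supported in $t\le T$ which solves the adjoint system for $t>0$. It vanishes by Holmgren's theorem, applied on the compact slices $t={\rm const}$. For an approximate solution of the first-order system, the new unknowns differ from the true derivatives by time integrals of the small residuals. Hence there are smooth flat $\Xi^n$ with $\cL\Xi^n\to f$ in $C^\infty$. By \eqref{tame} they converge to a solution.

In the general case, extend $X$ smoothly in $t$, convolve $X$ and $\chi$ with Gaussians, mollify $f$ in $y$, and approximate the equation of state by analytic ones. The approximations of $\chi$ are stackings, and the approximations of $X$ have values in a fixed compact subset of $\cO$. By \eqref{tame} the corresponding solutions are bounded in every norm $|\cdot|_s$. By the Arzel\`a--Ascoli theorem a subsequence converges to a solution. The same argument with $\pi=\varphi=0$, after moving the prescribed $\pi,\varphi$ to the right-hand side, gives existence in (b). Proposition \ref{p1} is proved.

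\section{Nonlinear stability and homogenization}
\label{sec:4}

We use the Nash--Moser theorem in the form given by Saint Raymond \cite{SR}. Consider two scales of Banach spaces, with norms $|\cdot|_s$ and $\|\cdot\|_s$, the first of which has smoothing operators. Let $\cF$ be a $C^2$ map between their smooth elements, defined for $|\Xi|_{3d}<\delta_1$. Suppose that $\cF'(\Xi)$ has a right inverse and that, for $s\ge d$,
\begin{gather*}
\|\cF(\Xi)\|_s\le C_s(1+|\Xi|_{s+d}),\qquad |\cF'(\Xi)^{-1}f|_s\le C_s\bigl(\|f\|_{s+d}+|\Xi|_{s+d}\|f\|_{2d}\bigr),\\
\|\cF'(\Xi)\Xi_1\|_{2d}\le C_0|\Xi_1|_{3d},\qquad \|\cF''(\Xi)(\Xi_1,\Xi_2)\|_{2d}\le C_0|\Xi_1|_{3d}|\Xi_2|_{3d}.
\end{gather*}
Then $\cF$ has a smooth zero with $|\Xi|_{3d}\le\delta_1$, provided that $\|\cF(0)\|_{2d}$ is small enough. The threshold depends only on $d$, $\delta_1$ and the $C_s$ with $s$ below a bound determined by $d$.

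On our scale of flat functions, smoothing operators are given by convolution in $z$ with dilates of a Schwartz function. This function is supported in $t\ge0$, has integral $1$, and has vanishing higher moments.

\begin{proposition}\label{p2}
For every $s$ there is $s'$ such that, given $\cK,R,T$, there are $\delta,C>0$ with the following property. Let $\chi$ be any stacking, let $X$ be a profile with values in $\cK$ and $|X|_{s'}\le R$, and let $f$ be flat with $\|f\|_{s'}\le\delta$. Then there is a flat $\Xi$ with
\[
\cF_\chi(X+\Xi)=\cF_\chi(X)+f,\qquad |\Xi|_s\le C\|f\|_{s'} .
\]
\end{proposition}

\begin{proof}
We may assume $s\ge m$. Take $d=s+2m+4$ and $\cF(\Xi)=\cF_\chi(X+\Xi)-\cF_\chi(X)-f$. The hypotheses of the theorem follow from Moser's product estimates and Proposition \ref{p1}. The constants do not depend on $\chi$, and those that determine the threshold are controlled by $R$ if $s'$ is large. We get a zero with $|\Xi|_{3d}\le\delta_1$, where $\delta_1$ can be chosen as small as we wish.

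By Taylor's formula, $\cL\Xi-f$ is quadratic in $\Xi$. So \eqref{tame} and interpolation give
\begin{equation}
|\Xi|_s\lesssim\|f\|_{s+m}+|\Xi|_{s+m+2}^2\lesssim\|f\|_{s+m}+|\Xi|_s|\Xi|_{s+2m+4}.
\label{lip}
\end{equation}
For small $\delta_1$ the last term is absorbed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Let $s_1\ge s$ be the index $s'$ of Proposition \ref{p2}, and take $s'=s_1+10$.

(a) Borel's construction gives a profile $X^0$ with the time derivatives $X_n$ at $t=0$ and with $|X^0|_{s'}\lesssim R+1$. On an interval $[0,T_0]$ depending only on $\cK$ and $R$, its values lie in a fixed compact subset of $\cO$. The residual $\cF_\chi(X^0)$ is flat. Let $\psi$ be a cut-off equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. By Taylor's formula,
\[
f=-\psi(t/T)\,\cF_\chi(X^0)\qquad\mbox{satisfies}\qquad \|f\|_{s_1}\lesssim T .
\]
For small $T$, Proposition \ref{p2} on $[0,T_0]$ yields a profile $X^0+\Xi$ which solves the system on $[0,T]$.

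For uniqueness, let $\Xi$ be the difference of two solutions with the same data. It is flat. Suppose that it vanishes on $[0,t_1]$. On $[0,t_1+t_2]$ every norm of $\Xi$ tends to zero with $t_2$. So \eqref{lip} holds there with $f=0$, and it gives $\Xi=0$ for small $t_2$. Hence the solutions coincide.

(b) Apply Borel's construction to the differences $X_n-\bar X_n$. This gives a profile $X^0$ with the prescribed time derivatives and $|X^0-\bar X|_{s'}\lesssim\jet{X-\bar X}_{s'}$. Its residual is flat, and its norm of order $s_1$ obeys the same bound. Apply Proposition \ref{p2} with $f=-\cF_\chi(X^0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Define periodic functions
\[
K_l(y)=\int_0^y(\widetilde\chi_l-\chi_l)-y\int_0^1(\widetilde\chi_l-\chi_l).
\]
They satisfy $|K_l|\le2\varepsilon$, $|K_l'|\le2$ and $K_l'=\widetilde\chi_l-\chi_l+O(\varepsilon)$. Let $\psi(t)$ be smooth, zero near $t=0$ and equal to $1$ for $t\ge t_0$. By Proposition \ref{p1}(b) there is a flat solution $\Xi^l$ of the homogeneous linearized phase equations with
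\[
(\pi,\varphi)=\psi(t)\,(J_la_l,\ J_l).
\]
Put $X^0=X+\sum_lK_l(y)\Xi^l$. In the estimates below, the number of $z$-derivatives is the index required by Proposition \ref{p2}; this is possible if $s'$ is large enough. The profile $X^0$ is bounded in $W^{1,\infty}_y$, and $X^0-X=O(\varepsilon)$ in $L^\infty_y$. In particular the values of $X^0$ lie in a fixed compact subset of $\cO$.

The phase equations contain no $y$-derivative, and $X$ solves them. Their residual at $X^0$ is therefore a sum of terms $K_lK_nG_{ln}$, where the $G_{ln}$ are flat and bounded in $W^{1,\infty}_y$. Such a term is $O(\varepsilon)$ in $W^{1,\infty}_y$. For the equations \eqref{couple} we find, in $L^\infty_y$,
\[
\p_y(q^0,\Phi^0)-\sum_l\widetilde\chi_l(J_l^0a_l^0,J_l^0)=(1-\psi)\sum_l(\chi_l-\widetilde\chi_l)(J_la_l,J_l)+O(\varepsilon),
\]
with a flat remainder.

Thus $\cF_{\widetilde\chi}(X^0)=f^0+f^1$, where $f^0$ vanishes for $t\ge t_0$, and $f^1$ is flat and of size $O(\varepsilon)$. Proposition \ref{p2} with $f=-f^1$ gives $\widetilde X=X^0+\Xi$ with $|\Xi|_s\lesssim\varepsilon$ and $\cF_{\widetilde\chi}(\widetilde X)=f^0$. This is the required solution on $[t_0,T]$.
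\end{proof}

\begin{remark}\rm
Compatible data with uniform bounds exist for every stacking. To produce small ones, apply Proposition \ref{p2} to a planar profile and any small $f$ supported in $0<t<1$, and take the solution at $t=1$. To produce large ones for fine stackings, solve the homogenized system with smooth $\chi$ and any smooth data with values in $\cO$, and apply Theorem \ref{t2}.
\end{remark}

\section{Instability of stacks with disjoint cusp segments}
\label{sec:5}

We prove Theorem \ref{t3}. At the planar profile, the linearized phase equations are $L_1=\dots=L_7=0$ from \eqref{L}, with $\p_1\pi$ and $\p_1\varphi$ replaced by $\delta a$ and $j$. We seek solutions proportional to $e^{i(\zeta\cdot x'-\tau t)}$ in the form
\[
v_\perp=D\xi_\perp,\quad h_\perp=\p_e\xi_\perp,\quad v_\|=D\xi_\|,\quad h_\|=\p_e\xi_\|,\quad \delta S=0,
\]
where $\varphi$ is the $x^1$-component of $\xi_\perp$. Then $L_4=L_6=L_7=0$. Moreover, $L_1=L_2=0$ follows from
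\[
\pi/K+\theta\p_e\xi_\|+\div\xi_\perp=0 .
\]
Let $k_u,k_e,k_\perp$ be the values of the covector $(-\tau,0,\zeta)$ on $u$, on $e$, and on a unit vector orthogonal to $u,e,\p_1$. Solving $L_3=L_5=0$ for the tangential displacements, we get $\delta a=\fm\varphi$ and $j=\fn\pi$, where
\begin{equation}
\fm=\widetilde wk_u^2-B^2k_e^2,\qquad \fn=\frac{k_\perp^2}{\fm}+\frac{\theta^2k_e^2}{wk_u^2-\kappa k_e^2}-\frac1K .
\label{mn}
\end{equation}
The denominators have only real zeros in $\tau$. The functions $\fm$ and $\fn$ are homogeneous in $(\tau,\zeta)$, of degrees $2$ and $0$. The problem reduces to
\begin{equation}
\p_y\pi=\Bigl(\sum_i\chi_i\fm_i\Bigr)\varphi,\qquad \p_y\varphi=\Bigl(\sum_i\chi_i\fn_i\Bigr)\pi .
\label{ode}
\end{equation}
Put $\bar\fm=\vartheta\fm_1+(1-\vartheta)\fm_2$, and define $\bar\fn$ likewise. For $\chi\equiv(\vartheta,1-\vartheta)$, solutions proportional to $e^{iky}$ exist when
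\begin{equation}
k^2=-\bar\fm\,\bar\fn .
\label{disp}
\end{equation}
We show that \eqref{disp} has a nonreal root $\tau$ for some real $(\zeta,k)$.

Let $[\tau_i^-,\tau_i^+]$ be the image of the closure of $\cC(U_i)$ under $Z\mapsto Z'\cdot\zeta$. By \eqref{cusp}, for phase $i$ the quantity $wk_u^2-\kappa k_e^2$ is a positive multiple of $(\tau-\tau_i^-)(\tau-\tau_i^+)$. If $H_i'\cdot\zeta\ne0$, then $k_e\ne0$ at $\tau=\tau_i^\pm$. There $\fm_i=(\widetilde wc_T^2-B^2)k_e^2<0$, and $\fn_i$ has a simple pole. The residue is positive at $\tau_i^+$ and negative at $\tau_i^-$.

The difference set $\Pi=\overline{\cC(U_2)}-\overline{\cC(U_1)}$ is a nondegenerate parallelogram in $\R^2$ that does not contain $0$, and
\[
\tau_2^--\tau_1^+=\min_{Z\in\Pi}Z\cdot\zeta .
\]
Two distinct supporting lines of $\Pi$ pass through $0$. They cannot both contain an edge, since $0$ would then be a vertex. Hence there is a direction $\zeta_*$ with $\tau_2^-=\tau_1^+$ and $H_1'\cdot\zeta_*\ne0\ne H_2'\cdot\zeta_*$, which is a limit of directions with $\tau_1^+<\tau_2^-$.

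Take such a direction $\zeta$ close to $\zeta_*$. On the short interval $(\tau_1^+,\tau_2^-)$ we have $\bar\fm<0$ and
\[
\bar\fn=\frac{r_1}{\tau-\tau_1^+}+\frac{r_2}{\tau_2^--\tau}+O(1),
\]
with $r_1,r_2$ positive and bounded away from zero. So $-\bar\fm\bar\fn$ is positive on this interval and tends to $+\infty$ at both ends. It has a positive minimum at an interior point $\tau_0$. If $k^2$ is slightly smaller than this minimum, \eqref{disp} has no real root near $\tau_0$. By Rouch\'e's theorem it does have roots near $\tau_0$. They come in conjugate pairs, so one has $\Im\tau>0$.

This root persists, with $\Im\tau$ bounded below, for all $(\zeta,k)$ in a small ball $\Omega\subset\R^3$. Large dilates of $\Omega$ contain points of $2\pi\mathbb{Z}^3$, so homogeneity proves (a). (In $2\pi\mathbb{Z}^3$, $\pi$ has its usual meaning.)

For (b), the monodromy matrix of \eqref{ode} over one period is
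\[
\mathcal{M}=\exp\Bigl(\frac{1-\vartheta}{n}G_2\Bigr)\exp\Bigl(\frac{\vartheta}{n}G_1\Bigr),\qquad G_i=\begin{pmatrix}0&\fm_i\\ \fn_i&0\end{pmatrix}.
\]
Its determinant is $1$. For $k\in2\pi\mathbb{Z}$, a solution on $\T$ therefore exists if ${\rm tr}\,\mathcal{M}=2\cos(k/n)$. Put $(\tau,\zeta,k)=\delta n(\hat\tau,\hat\zeta,\hat k)$. Expanding the exponentials, we find
\[
\delta^{-2}\bigl({\rm tr}\,\mathcal{M}-2\cos(k/n)\bigr)=(\bar\fm\bar\fn)(\hat\tau,\hat\zeta)+\hat k^2+O(\delta^2).
\]
The left-hand side does not depend on $n$, and the expansion is locally uniform for $\Im\hat\tau>0$. Fix $\delta$ small and shrink $\Omega$ if necessary. By Rouch\'e's theorem, for every $(\hat\zeta,\hat k)\in\Omega$ the left-hand side has a zero $\hat\tau$ in a fixed compact subset of the open upper half-plane. For all large $n$, the ball $\delta n\Omega$ contains a point $(\zeta,k)\in2\pi\mathbb{Z}^3$. The corresponding solution has $\Im\tau\ge c_0n$ and $|\tau|+|\zeta|\le n/c_0$. This proves Theorem \ref{t3}.

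\end{document}
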